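# On the Exact Scope of the General Recursion Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor's General Recursion Theorem states that well-founded coalgebras are recursive. Adámek, Milius and Moss proved it for endofunctors preserving monomorphisms on complete and well-powered categories with smooth monomorphisms. We drop both preservation and smoothness and obtain an exact result: the theorem holds for *all* endofunctors iff supports split and all hom-sets are spherically complete. We give a similar characterization when well-foundedness is defined by cartesian subcoalgebras. For functors preserving monomorphisms, we prove that smoothness is necessary as well as sufficient in categories with enough injectives and in cocomplete categories with pushout-stable monomorphisms. It is not necessary in general. Finally, we prove converses of the theorem that need only the preservation of finite intersections.

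## 1 Introduction

When does proof by induction justify definition by recursion? For a well-founded relation $R$ on a set $A$ and a map $e\colon \mathcal PX\to X$, the equation
$$h(x)=e(\{h(y): y\mathrel R x\})$$
has exactly one solution, and there are two ways to find it. One can paste together partial solutions with larger and larger domains. Or one can start from an arbitrary total map $A\to X$ and feed it repeatedly into the right-hand side, so that it becomes correct on larger and larger subsets. For sets the difference hardly matters. In other categories it does, and we shall see that the second method leads to conditions that are necessary as well as sufficient.

The categorical form of the question goes back to Osius [13]. Taylor [16] formulated it for a general endofunctor $F$ and proved that well-founded coalgebras are recursive, assuming among other things that $F$ preserves inverse images. Adámek, Milius and Moss [1] proved this for every functor preserving monomorphisms on a complete and well-powered category with smooth monomorphisms. Their version appears in the monograph [3, Ch. 8] and is the one used in recent work [6, 18]. Taylor [17] treats functors preserving monomorphisms constructively and also allows other classes of subobjects; smooth classes of subobjects are studied in [2]. Counterexamples are known for functors not preserving monomorphisms [1, 4], and Capretta, Uustalu and Vene [9] showed that the theorem fails in $\mathsf{Set}^{op}$. To our knowledge, the categories in which it holds have not been characterized.

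Our results concern a complete and well-powered category $\mathcal A$.

1. Well-founded coalgebras are recursive for every endofunctor of $\mathcal A$ iff supports split and all hom-sets are spherically complete (Theorem 5.1). For modules over a ring this means that the ring is pure semisimple. For arbitrary functors there is a second, weaker notion of well-foundedness, and we settle that case too (Theorem 5.3).
2. Suppose that $\mathcal A$ has enough injectives, or is cocomplete with monomorphisms stable under pushout. Then the theorem holds for all functors preserving monomorphisms iff monomorphisms are smooth (Theorem 6.2). For abelian categories this is Grothendieck's axiom AB5. Without any such hypothesis the equivalence is false (Example 6.4).
3. Parametrically recursive coalgebras are well-founded for functors preserving finite intersections, on toposes and on abelian categories with enough injectives. The same holds on locally finitely presentable categories if the functor is accessible (Theorem 7.1). The converses in [1] all require preservation of inverse images.

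The idea of improving total approximations is borrowed from the ultrametric fixed point theorem of Priess-Crampe and Ribenboim [15] and from work on recursive definitions by Matthews [12] and by Di Gianantonio and Miculan [10]. Our main new tool is Construction 4.4, which turns any failure of completeness into a well-founded coalgebra that is not recursive.

## 2 Preliminaries

**Assumption 2.1.** We work in ZFC. Throughout, $\mathcal A$ is a locally small, complete and well-powered category. Endofunctors are arbitrary unless stated otherwise.

**Subobjects.** The subobjects of $A$ form a complete lattice $\mathrm{Sub}(A)$ with bottom $\bot$. The *image* of a morphism is the least subobject through which it factors. For $g,h\colon A\to X$ and $s\in\mathrm{Sub}(A)$ we write $g=_s h$ if $gs=hs$. We use three elementary facts.

- **(S1)** We have $g=_s h$ iff $s$ lies below the equalizer of $g$ and $h$. Hence this relation passes to joins of subobjects, including the empty join. Moreover, $gp=hp$ implies $g=_s h$ for the image $s$ of $p$.
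- **(S2)** Let $\bigvee_k a_k=\mathrm{id}_A$, and let $y\colon A\to Y$. If every $ya_k$ factors through a subobject $m$ of $Y$, then so does $y$. Indeed, $y^{-1}(m)$ lies above every $a_k$.
- **(S3)** Regular subobjects are closed under intersections and inverse images, and split subobjects are regular.

A *point* of $X$ is a morphism $1\to X$. The object $X$ is *subterminal* if $X\to1$ is monic; then every morphism with domain $X$ is monic. The *support* of $X$ is the image $U\rightarrowtail 1$ of $X\to1$. It *splits* if there is a morphism $U\to X$.

**Lemma 2.2.** *Let $m_1n_1=m_2n_2$ be a commutative square of monomorphisms. If there are morphisms $r,r'$ with $rm_1=\mathrm{id}$ and $rm_2=n_1r'$, then the square is a pullback.*

*Proof.* Given $m_1u_1=m_2u_2$, put $w=r'u_2$. Then $n_1w=rm_2u_2=u_1$. Hence $m_2n_2w=m_2u_2$, and so $n_2w=u_2$. The morphism $w$ is unique because $n_1$ is monic. ∎

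**Chains.** Chains are indexed by ordinals and may be empty. We say that $\mathcal A$ has *smooth monomorphisms* if the join of every chain of subobjects is its colimit. This is the part of the definition in [1] that concerns subobjects of a fixed object (cf. [2]). By (S1), it just means that every cocone of such a chain extends to the join.

Every monotone map $N$ on $\mathrm{Sub}(A)$ has an *iteration chain*, given by $a_0=\bot$, $a_{i+1}=Na_i$ and joins at limit ordinals. This chain reaches the least fixed point of $N$, which is also its least pre-fixed point.

**Recursive coalgebras.** Let $\alpha\colon A\to FA$ be a coalgebra. A *parametric algebra* on $X$ is a morphism $e\colon FX\times A\to X$. It determines the map
$$\Phi\colon\mathcal A(A,X)\to\mathcal A(A,X),\qquad \Phi g=e\cdot\langle Fg\cdot\alpha,\mathrm{id}_A\rangle ,$$
whose fixed points we call *solutions*. An algebra $e\colon FX\to X$ is regarded as a parametric algebra that ignores its parameter, so its solutions are the morphisms $h$ with $h=e\cdot Fh\cdot\alpha$. The coalgebra is (*parametrically*) *recursive* if every (parametric) algebra has exactly one solution [8].

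## 3 Well-Founded Coalgebras for Arbitrary Functors

The next time operator of Jacobs [11], in the form used in [1], extends to all functors if we insert an image.

**Definition 3.1.** Let $\alpha\colon A\to FA$ be a coalgebra and $s\colon S\rightarrowtail A$ a subobject. Let $p_s\colon P_s\to A$ be the pullback of $Fs$ along $\alpha$, and let $\bigcirc s$ be the image of $p_s$.

We call $s$ *inductive* if $\bigcirc s\le s$. We call it *cartesian* if $p_s$ is monic and represents $s$. The coalgebra is *well-founded* if it has no proper inductive subobject, and *weakly well-founded* if it has no proper cartesian subobject.

**Remark 3.2.** (1) The operator $\bigcirc$ is monotone. Hence inductive subobjects are closed under intersections and under $\bigcirc$, and a coalgebra is well-founded iff $\mathrm{id}_A$ is the only fixed point of $\bigcirc$.

(2) Well-foundedness is Taylor's induction principle [16], read for an arbitrary functor: if $p_s$ factors through $s$, then $s$ is invertible. Weak well-foundedness is the definition used in [4, 6, 18]. The first notion implies the second. If $F$ preserves monomorphisms, then every $p_s$ is monic, and both notions agree with that of [1].

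**Lemma 3.3.** *Let $(A,\alpha)$ be a coalgebra and $e$ a parametric algebra on $X$.*

1. *If $g=_s h$, then $\Phi g=_{\bigcirc s}\Phi h$.*
2. *If $A$ has no proper regular inductive subobject, then $e$ has at most one solution.*
3. *If the support $U$ of $X$ splits, then the projection $A\times U\rightarrowtail A$ is inductive.*

*Proof.* Let $q\colon P_s\to FS$ be the other pullback projection.

(1) We have $Fg\cdot\alpha p_s=F(gs)\cdot q=F(hs)\cdot q=Fh\cdot\alpha p_s$. Now apply (S1).

(2) By (1), the equalizer of two solutions is inductive.

(3) Let $s$ be this projection, with $S=A\times U$, and choose a morphism $f\colon S\to X$. Then $e\cdot\langle Ff\cdot q,p_s\rangle$ is a morphism $P_s\to X$. So there is a morphism $P_s\to U$, and $p_s$ factors through $s$. ∎

## 4 Spherically Complete Hom-Sets

Think of $\{h: h=_s g\}$ as a ball around $g$ that shrinks as $s$ grows. The following is then the usual completeness property of ultrametric spaces.

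**Definition 4.1.** A *coherent chain* in $\mathcal A(A,X)$ consists of a chain of subobjects $a_k\colon A_k\rightarrowtail A$ and morphisms $g_k\colon A\to X$ ($k<\lambda$) such that
$$g_k=_{a_k}g_l\qquad\text{for all }k\le l<\lambda .$$
A *limit point* of it is a morphism $g\colon A\to X$ with $g=_{a_k}g_k$ for all $k$. The chain is *Cauchy* if $\bigvee_k a_k=\mathrm{id}_A$. The hom-set is *spherically complete* if every nonempty coherent chain has a limit point.

**Examples 4.2.** (1) Hom-sets are spherically complete for sets, many-sorted sets, pointed sets and sets with a predicate. Put $g(x)=g_k(x)$ if $x$ lies in some $A_k$, and $g(x)=g_0(x)$ otherwise.

(2) If monomorphisms are smooth and $X$ is injective, then $\mathcal A(A,X)$ is nonempty and spherically complete. Indeed, for every coherent chain, empty or not, the cocone $(g_ka_k)$ extends first to the join and then to $A$.

(3) A module $X$ is *algebraically compact* if every finitely solvable system of linear equations with constants from $X$ is solvable in $X$. This holds iff $\mathrm{Hom}(A,X)$ is spherically complete for every module $A$.

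For one direction, note that being a limit point is a linear system in the unknowns $g(x)$, $x\in A$. Every finite part of it is solved by some $g_k$.

For the other, let $(t_i=c_i)_{i<\kappa}$ be a finitely solvable system, where $\kappa$ is an infinite cardinal, the $t_i$ lie in the free module $A$ on the unknowns, and $c_i\in X$. By induction on $\kappa$, for each $k<\kappa$ the equations with $i<k$ have a solution $g_k\colon A\to X$. With $A_k$ spanned by $\{t_i:i<k\}$ these form a coherent chain, and a limit point solves the system.

(4) Let $\mathsf{BUlt}$ be the category of complete ultrametric spaces with nonzero distances in $\{2^{-n}:n\in\mathbb N\}$, and nonexpanding maps. It is complete and well-powered: products carry the supremum metric, equalizers are closed subspaces, and monomorphisms are the injective morphisms.

Every nonempty closed subspace $C\subseteq A$ is a retract. To see this, well-order $C$ and let $r(x)$ be the first point of $C$ nearest to $x$. Nearest points exist because the distances accumulate only at $0$. If $d(x,y)<\max(d(x,C),d(y,C))$, then $x$ and $y$ have the same distance from each point of $C$, so $r(x)=r(y)$. Otherwise the ultrametric inequality gives $d(r(x),r(y))\le d(x,y)$.

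Now take a nonempty coherent chain, and let $D\subseteq A$ be the union of the sets $a_k[A_k]$. If $D$ is empty, then $g_0$ is a limit point. Otherwise the $g_k$ define a map $D\to X$. It is nonexpanding for the metric of $A$, since on any two points it agrees with a single $g_k$. Extend it to the closure $\overline D$ and precompose with a retraction onto $\overline D$. Thus all hom-sets of $\mathsf{BUlt}$ are spherically complete.

**Proposition 4.3.** *Let $(A,\alpha)$ have no proper regular inductive subobject. If $\mathcal A(A,X)$ is nonempty and spherically complete, then every parametric algebra on $X$ has a unique solution.*

*Proof.* Uniqueness is Lemma 3.3(2). Let $Ns$ be the least regular subobject above $\bigcirc s$. The map $N$ is monotone, and its fixed points are regular and inductive. So its iteration chain $(a_i)$ reaches $\mathrm{id}_A$. By Lemma 3.3(1) and (S1),
$$g=_{a_i}h\quad\text{implies}\quad\Phi g=_{a_{i+1}}\Phi h. \tag{4.1}$$

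We construct morphisms $g_j\colon A\to X$ such that
$$g_j=_{a_i}g_i\ \ (i\le j)\qquad\text{and}\qquad \Phi g_j=_{a_j}g_j .$$
Choose $g_0$ arbitrarily, and put $g_{j+1}=\Phi g_j$. The first condition for $j+1$ follows from the two conditions for $j$, and the second follows from (4.1).

For a limit ordinal $j$, let $g_j$ be a limit point of $(a_i,g_i)_{i<j}$. For every $i<j$ we have
$$\Phi g_j=_{a_{i+1}}\Phi g_i=g_{i+1}=_{a_{i+1}}g_j ,$$
so the second condition holds by (S1). As soon as $a_j=\mathrm{id}_A$, the morphism $g_j$ is a solution. ∎

We now go in the opposite direction. An object $X$ and a functor $Q\colon\mathcal A^{op}\to\mathsf{Set}$ determine an endofunctor $F=X^Q$ of $\mathcal A$. Writing $h^*$ for $Qh$ and $\pi_U$ for the product projections, it is given by
$$FY=X^{QY},\qquad \pi_U\cdot Fh=\pi_{h^*U}.$$

**Construction 4.4.** Let $(a_k,g_k)_{k<\lambda}$ be a coherent chain in $\mathcal A(A,X)$ without a limit point. We allow $\lambda=0$, in which case this says that $\mathcal A(A,X)$ is empty.

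Let $QY$ be the set of all families $U=(U_k)_{k<\lambda}$ of subsets $U_k\subseteq\mathcal A(A_k,Y)$ such that
$$\text{for every }y\colon A\to Y\text{ there is a }k\text{ with }ya_k\notin U_k .$$
Denote the least such $k$ by $|y|_U$. For $h\colon Y\to Y'$ and $U\in QY'$ put $(h^*U)_k=\{z: hz\in U_k\}$. Then $h^*U\in QY$ and $|y|_{h^*U}=|hy|_U$, and $Q$ is a functor.

Put $F=X^Q$, and define a coalgebra $\alpha\colon A\to FA$ by
$$\pi_U\cdot\alpha=g_{|\mathrm{id}|_U}\qquad(U\in QA).$$
Since the chain has no limit point, the family $W$ with $W_k=\{g_ka_k\}$ lies in $QX$. So we also have an algebra $e=\pi_W\colon FX\to X$.

**Proposition 4.5.** *In Construction 4.4:*

1. *The algebra $e$ has no solution.*
2. *The coalgebra $(A,\alpha)$ is well-founded if $\lambda>0$, or if $\lambda=0$ and the projection $A\times X\to A$ has image $\mathrm{id}_A$.*
3. *If the chain is Cauchy, then $(A,\alpha)$ is well-founded and $F$ preserves monomorphisms and finite intersections.*

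*Proof.* (1) Given $h\colon A\to X$, put $k=|h|_W$. Then $e\cdot Fh\cdot\alpha=\pi_{h^*W}\cdot\alpha=g_k$. But $ha_k\ne g_ka_k$ by the choice of $k$, so $h\neq g_k$.

(2) We first prove, for every $s\colon S\rightarrowtail A$ and $k<\lambda$:
$$\text{if }a_j\le s\text{ for all }j<k,\text{ then }a_k\le\bigcirc s. \tag{4.2}$$
Write $a_j=sb_j$ for $j<k$. For $V\in QS$ let $l(V)$ be the least $j<k$ with $b_j\notin V_j$, and put $l(V)=k$ if there is none. Define $\beta\colon A\to FS$ by $\pi_V\beta=g_{l(V)}$. For $U\in QA$ we have $l(s^*U)=\min(k,|\mathrm{id}|_U)$. Coherence therefore gives
$$\pi_U\cdot Fs\cdot\beta a_k=g_{\min(k,|\mathrm{id}|_U)}\,a_k=g_{|\mathrm{id}|_U}\,a_k=\pi_U\cdot\alpha a_k .$$
Thus $\alpha a_k$ factors through $Fs$, so $a_k$ factors through $p_s$. This proves (4.2).

Now let $s$ be inductive, and suppose first that $\lambda>0$. By (4.2) and induction, we have factorizations $a_j=sb_j$ for all $j<\lambda$. This time let $l(V)$ be the least $j<\lambda$ with $b_j\notin V_j$, and put $l(V)=0$ if there is none. Define $\beta$ as before. Now $l(s^*U)=|\mathrm{id}|_U$ for all $U\in QA$, so $Fs\cdot\beta=\alpha$. Hence $\mathrm{id}_A\le\bigcirc s\le s$.

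If $\lambda=0$, then $FY=1$ when there is a morphism $A\to Y$, and $FY=X$ otherwise. So $p_s$ is either $\mathrm{id}_A$ or the projection $A\times X\to A$. In both cases $\bigcirc s=\mathrm{id}_A$.

(3) Well-foundedness follows from (2) if $\lambda>0$. If $\lambda=0$, then $A$ has no proper subobjects at all.

For a monomorphism $m\colon Y\rightarrowtail Y'$ and $U\in QY$, put $(m_*U)_k=\{mz:z\in U_k\}$. We claim that $m_*U\in QY'$. Otherwise some $y\colon A\to Y'$ has $ya_k\in(m_*U)_k$ for all $k$. By (S2), $y=my'$ for some $y'$. Then $y'a_k\in U_k$ for all $k$, contrary to $U\in QY$.

Clearly $m^*m_*U=U$. So the morphism $R_m\colon FY'\to FY$ with $\pi_UR_m=\pi_{m_*U}$ is a retraction of $Fm$, and $Fm$ is monic.

For a pullback $m_1n_1=m_2n_2$ of monomorphisms, the universal property gives $m_2^*\,m_{1*}=n_{2*}\,n_1^*$. Hence $R_{m_1}\cdot Fm_2=Fn_1\cdot R_{n_2}$, and $F$ preserves the pullback by Lemma 2.2. ∎

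## 5 The General Recursion Theorem for All Functors

**Theorem 5.1.** *For a complete and well-powered category the following are equivalent:*

1. *All supports split, and all hom-sets are spherically complete.*
2. *For every endofunctor, every well-founded coalgebra is parametrically recursive.*
3. *For every endofunctor, every well-founded coalgebra is recursive.*

*Proof.* (1)⇒(2). Let $(A,\alpha)$ be well-founded, and let $X$ carry a parametric algebra and have support $U$. By Lemma 3.3(3), the projection $A\times U\to A$ is invertible. So there is a morphism $A\to U\to X$, and Proposition 4.3 applies.

(2)⇒(3) is clear.

(3)⇒(1). By Proposition 4.5, every nonempty coherent chain has a limit point. Now let $A$ be the support of an object $X$. The morphism $t\colon X\to A$ has image $\mathrm{id}_A$, and it factors through the projection $A\times X\to A$ via $\langle t,\mathrm{id}\rangle$. So that projection has image $\mathrm{id}_A$ too. If $\mathcal A(A,X)$ were empty, Proposition 4.5 with $\lambda=0$ would contradict (3). ∎

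Propositions 4.3 and 4.5, with Example 4.2(2), also answer the question for one pair of objects at a time.

**Corollary 5.2.** *A nonempty hom-set $\mathcal A(A,X)$ is spherically complete iff, for every endofunctor and every well-founded coalgebra on $A$, every algebra on $X$ has a unique solution. In particular, if monomorphisms are smooth, then recursion into injective objects needs no assumption on the functor.*

The weaker notion of well-foundedness admits more coalgebras, so it demands more of the category.

**Theorem 5.3.** *For a complete and well-powered category, weakly well-founded coalgebras are recursive for every endofunctor iff*

- *(a) every object has a point or is subterminal,*
- *(b) every regular monomorphism whose domain has a point splits, and*
- *(c) all hom-sets are spherically complete.*

*In that case they are parametrically recursive.*

*Proof.* (1) Assume (a)–(c), and let $(A,\alpha)$ be weakly well-founded. Supports split by (a).

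Suppose first that some inductive subobject has no point. Then the least one, $s\colon S\rightarrowtail A$, has no point. Neither does $P_s$, since it maps to $S$. By (a), $p_s$ is monic. Since $\bigcirc s=s$, the subobject $s$ is cartesian and hence invertible. So the coalgebra is well-founded, and Theorem 5.1 applies.

Suppose next that every inductive subobject has a point. The least regular inductive subobject $s$ splits by (b). Hence $Fs$ splits, and $p_s$ is a regular monomorphism by (S3). Thus $\bigcirc s=p_s$ is regular, inductive and below $s$. So $s$ is cartesian and hence invertible.

Let $X$ carry a parametric algebra and have support $U$. By Lemma 3.3(3), $A\times U$ has a point, and hence so does $X$. Thus $\mathcal A(A,X)$ is nonempty, and Proposition 4.3 applies.

(2) Conversely, assume that weakly well-founded coalgebras are always recursive. Then (c) holds by Theorem 5.1.

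For (a), let $X$ have no point, and apply Construction 4.4 with $A=1$ and $\lambda=0$. The resulting coalgebra is not recursive, so it has a proper cartesian subobject $T\rightarrowtail1$. As $T$ has no point, $T\cong FT=X$. So $X$ is subterminal.

(3) For (b), let $s\colon S\rightarrowtail A$ be the equalizer of $u,v\colon A\to X$. Suppose that $S$ has a point and $s$ does not split, so that $u\ne v$. Let $F=X^Q$, where
$$QY=\mathcal P(\mathcal A(A,Y))+\mathcal A(Y,S),$$
with $h^*U=\{y:hy\in U\}$ on the first summand and $h^*r=rh$ on the second.

Define $\alpha\colon A\to FA$ as follows. Its coordinate at $U$ is $u$ if $\mathrm{id}_A\in U$, and $v$ otherwise. Its coordinate at every $r\colon A\to S$ is $u$. For the algebra $e=\pi_{\{v\}}$, the morphism $e\cdot Fh\cdot\alpha$ is $u$ if $h=v$, and $v$ otherwise. So $e$ has no solution. We obtain a contradiction by showing that $(A,\alpha)$ is weakly well-founded.

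Let $t$ be a proper subobject of $A$, and let $b\colon B\to A$. If $\alpha b$ factors through $Ft$, then $ub=vb$, because $t^*\{\mathrm{id}_A\}=t^*\emptyset$. Conversely, if $ub=vb$, then all coordinates of $\alpha b$ equal $ub$, so $\alpha b$ factors through $Ft$. Therefore $\bigcirc t=s$, and $s$ is the only candidate for a proper cartesian subobject.

Now let $b$ be a composite $A\to1\to S\rightarrowtail A$. Consider the two morphisms $A\to FS$ whose coordinates at $\mathrm{id}_S$ are $u$ and $v$, respectively, and whose other coordinates are all $ub$. Since $s$ does not split, $\mathrm{id}_S$ is not in the image of $s^*$. So $Fs$ sends both morphisms to $\alpha b$. Hence $p_s$ is not monic, and $s$ is not cartesian. ∎

**Examples 5.4.** (1) Sets, pointed sets, vector spaces and $\mathsf{BUlt}$ satisfy the conditions of both theorems. For sets and vector spaces this recovers a result of [1].

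(2) Sets with a predicate and $\mathsf{Set}\times\mathsf{Set}$ satisfy the conditions of Theorem 5.1. They violate (a) in Theorem 5.3, as the object $(2,\emptyset)$ shows. In particular, the non-recursive coalgebra on sets with a predicate given in [1] is only weakly well-founded.

(3) A ring $R$ is left *pure semisimple* iff all left $R$-modules are algebraically compact [14]. By Example 4.2(3), these are exactly the rings whose left modules satisfy the conditions of Theorem 5.1. They include $\mathbb Z/4$ but not $\mathbb Z$. The conditions of Theorem 5.3 hold exactly for the semisimple rings.

## 6 The Necessity of Smooth Monomorphisms

We return to the functors considered in [1]. For these, Proposition 4.5 applies only to Cauchy chains. We show that this is often enough to force smoothness.

**Lemma 6.1.** *Let $\mathcal A$ be cocomplete with monomorphisms stable under pushout. If all Cauchy chains have limit points, then coproducts of monomorphisms are monic.*

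*Proof.* The domain of a least subobject has no proper subobjects. It therefore has a morphism to every object, namely a limit point of the empty Cauchy chain, and this morphism is unique by (S1). So every morphism $0\to B$ is monic. By pushout stability, coproduct injections and binary coproducts of monomorphisms are monic.

Given monomorphisms $m_i\colon S_i\rightarrowtail B_i$ ($i<\kappa$), we argue by induction on the ordinal $\kappa$. Only the limit case remains. Put $S=\coprod_iS_i$ and $B=\coprod_iB_i$. For $k<\kappa$, denote the injections of the partial coproducts by $u_k\colon S_{<k}\to S$ and $v_k\colon B_{\ge k}\to B$. By the induction hypothesis, the morphism
$$r_k=\Big(\coprod_{i<k}m_i\Big)+\mathrm{id}\colon\ S_{<k}+B_{\ge k}\to B$$
is monic.

The subobjects $r_k\cdot\mathsf{inl}$ form a chain. Let $j\colon J\rightarrowtail B$ be its join, and write $r_k\cdot\mathsf{inl}=jt_k$. Every member of the chain factors through every $r_k$. Hence $j=r_kj_k$ for some $j_k$, and $j_kt_k=\mathsf{inl}$. Put
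$$g_k=(u_k+v_k)\cdot j_k\colon\ J\to S+B .$$
Then $g_lt_k=\mathsf{inl}\cdot u_k$ for all $k\le l$. So $(t_k,g_k)_{k<\kappa}$ is a Cauchy chain, and it has a limit point $g$.

Since $S$ is the colimit of the objects $S_{<k}$, there is a morphism $p\colon S\to J$ with $pu_k=t_k$ for all $k$. Then $gp=\mathsf{inl}$ is monic, so $p$ is monic. Hence so is $\coprod_im_i=jp$. ∎

**Theorem 6.2.** *Consider the following properties of a complete and well-powered category $\mathcal A$:*

1. *Monomorphisms are smooth.*
2. *For every endofunctor preserving monomorphisms, well-founded coalgebras are parametrically recursive.*
3. *For every endofunctor preserving finite intersections, well-founded coalgebras are recursive.*
4. *Every Cauchy chain has a limit point.*

*Then (1)⇒(2)⇒(3)⇒(4). All four are equivalent if $\mathcal A$ has enough injectives, or if $\mathcal A$ is cocomplete and monomorphisms are stable under pushout.*

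*Proof.* (1)⇒(2). This is the theorem of [1]. We include the argument because our form of smoothness is slightly weaker. Uniqueness is Lemma 3.3(2).

Let $a_i\colon A_i\rightarrowtail A$ be the iteration chain of $\bigcirc$, with connecting morphisms $a_{ij}$ and pullback projections $q_i\colon A_{i+1}\to FA_i$. Since $Fa_j$ is monic, we have $q_j\cdot a_{i+1,j+1}=Fa_{ij}\cdot q_i$.

Given a parametric algebra $e$ on $X$, define a cocone $f_j\colon A_j\to X$ by smoothness at $0$ and at limit ordinals, and by
$$f_{j+1}=e\cdot\langle Ff_j\cdot q_j,\ a_{j+1}\rangle .$$
Inductively, $f_{j+1}$ restricts to $f_{i+1}$ for every $i<j$. Since $a_j=\bigvee_{i<j}a_{i+1}$, it restricts to $f_j$. When $a_j=\mathrm{id}_A$, we may take $a_{j+1}=\mathrm{id}_A$ and $q_j=\alpha$, so $f_j$ is a solution.

(2)⇒(3) holds because functors preserving finite intersections preserve monomorphisms. (3)⇒(4) is Proposition 4.5.

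(4)⇒(1). Let $a_k\colon A_k\rightarrowtail A$ be a chain with a cocone $f_k\colon A_k\to X$. Replacing $A$ by the join, we may assume $\bigvee_ka_k=\mathrm{id}_A$. There are a monomorphism $n\colon X\rightarrowtail Z$ and morphisms $g_k\colon A\to Z$ with
$$g_ka_k=nf_k\qquad\text{for all }k .$$
Indeed, under the first hypothesis we embed $X$ into an injective object $Z$. Under the second we let $n$ be the pushout of $\coprod_ka_k\colon\coprod_kA_k\to\coprod_kA$ along $[f_k]$, which is monic by Lemma 6.1 and stability.

Now $(a_k,g_k)$ is a Cauchy chain. By (S2), its limit point has the form $nf$. Since $n$ is monic, $fa_k=f_k$ for all $k$. ∎

**Corollary 6.3.** *In a complete, cocomplete and well-powered abelian category, the General Recursion Theorem holds for all functors preserving monomorphisms iff AB5 holds, that is,*
$$B\wedge\bigvee_kA_k=\bigvee_k(B\wedge A_k)$$
*for every subobject $B$ and every chain of subobjects $A_k$ of an object $A$.*

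*Proof.* Monomorphisms are stable under pushout, so it suffices to recall why smoothness is equivalent to AB5. The kernel of $\operatorname{colim}A_k\to A$ meets every $A_k$ in $0$, so under AB5 it vanishes.

Conversely, assume smoothness. We may suppose $A=\bigvee_kA_k$. Put $B'=\bigvee_k(B\wedge A_k)$. The objects $A_k/(B\wedge A_k)$ form a chain of subobjects with join $A/B$. Their cocone to $A/B'$ extends to a morphism $A/B\to A/B'$ under $A$. Hence $B\le B'$. ∎

**Examples 6.4.** (1) *The theorem fails for $\omega$-cpos*, even for functors preserving finite intersections. We use the chain from [1]: let $A=\mathbb N\cup\{\top\}$ and $A_k=\{0,\dots,k,\top\}$. The characteristic maps $g_k\colon A\to\{0<1\}$ of $\{x:x>k\}$ form a Cauchy chain. A limit point would send all numbers to $0$ and $\top$ to $1$, so it would not be continuous.

(2) *In general, (2) does not imply (1) in Theorem 6.2.* By Theorem 5.1, $\mathsf{BUlt}$ satisfies (2). We show that its monomorphisms are not smooth.

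Let $A=\{x_n,y_n:n\in\mathbb N\}\cup\{\infty\}$. Give $x_n$ and $y_n$ weight $2^{-n}$ and give $\infty$ weight $0$. Let the distance between distinct points be the larger of their weights. Let $A_k=\{x_n,y_n:n<k\}$ carry the same metric, except that $d(x_n,y_m)=1$ for all $n,m$.

The maps $x_n\mapsto0$, $y_n\mapsto1$ form a cocone into the two-point space of diameter $1$. In the join of the subobjects $A_k$, both $(x_n)$ and $(y_n)$ are Cauchy sequences. Their limits both map to $\infty$ and are therefore equal. So the cocone does not extend to the join.

(3) *In general, (4) does not imply (3).* Take the category of sets with two constants and adjoin objects $c_0,c_1,\dots$. Add exactly one morphism from $c_n$ to each $c_m$ with $m\geq n$ and to each old object, and no others. This category is well-powered. It is complete, since the limit of a diagram containing new objects is the least of them.

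Property (4) holds. An empty chain is Cauchy only in the initial object $c_0$. For a nonempty chain of new objects, $g_0$ is a limit point. Every other chain is handled as in Example 4.2(1).

Let $Fc_n=c_{n+1}$, and let $F$ be the identity on the old category. Then $F$ preserves finite intersections. The coalgebra $1\to F1$ is well-founded, because its proper subobjects are the $c_n$ and $\bigcirc c_n=c_{n+1}$. But it has no morphism to the identity algebra on a set with two distinct constants.

## 7 The Converse of the General Recursion Theorem

The implication "recursive ⇒ well-founded" can fail for set functors that preserve finite intersections but not inverse images [1]. We show that *parametric* recursiveness repairs this. We also extend the result of [1] on vector spaces to abelian categories, and we cover locally finitely presentable categories without a strict initial object, such as groups.

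**Theorem 7.1.** *Suppose that*

- *(a) $\mathcal A$ is a topos or an abelian category with enough injectives, or*
- *(b) $\mathcal A$ is locally finitely presentable and $F$ is accessible.*

*If $F$ preserves finite intersections, then every parametrically recursive coalgebra is well-founded. If $F$ preserves inverse images, then every recursive coalgebra is well-founded.*

*Proof.* Let $(A,\alpha)$ be the coalgebra, and let $s=\bigcirc s$. We show that $s$ is invertible.

(1) *Case (a), finite intersections.* In these categories every monomorphism is regular, every object embeds into an injective one, and the union of two subobjects is their pushout over their intersection (see [7]).

Let $s$ be the equalizer of $u,v\colon A\to B$. Choose $i\colon A\times B\rightarrowtail X$ with $X$ injective. The monomorphisms $g=i\langle\mathrm{id},u\rangle$ and $h=i\langle\mathrm{id},v\rangle$ have the pullback $(s,s)$, which $F$ preserves. Hence the monomorphisms
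$$\hat g=\langle Fg\cdot\alpha,\mathrm{id}\rangle,\qquad \hat h=\langle Fh\cdot\alpha,\mathrm{id}\rangle$$
from $A$ to $FX\times A$ have the pullback $(\bigcirc s,\bigcirc s)=(s,s)$.

Since $gs=hs$, the pair $g,h$ induces a morphism from the union of $\hat g$ and $\hat h$ to $X$. Extend it to $e\colon FX\times A\to X$. Then $g$ and $h$ are both solutions. So $g=h$, and $s$ is invertible.

(2) *Case (a), inverse images.* For toposes this is Taylor's theorem, a proof of which is given in [1]. In the abelian case choose $q\colon A\to X$ with kernel $s$ and $X$ injective. Let $z\colon0\to X$, and let $c$ be the cokernel of the monomorphism $Fz$.

Since $Fs$ is the inverse image of $Fz$ under $Fq$, the kernel of $c\cdot Fq\cdot\alpha$ is $\bigcirc s=s$. By injectivity, $q=d\cdot c\cdot Fq\cdot\alpha$ for some $d$. So $q$ is a solution of the algebra $dc$. The zero morphism is a solution too, because it factors through $z$. Hence $q=0$, and $s$ is invertible.

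(3) *Case (b).* For the second assertion put $H=F$ and $\beta=\alpha$. For the first put $H=F(-)\times A$ and $\beta=\langle\alpha,\mathrm{id}\rangle$; then $H$ preserves finite intersections and $\beta$ is monic. In both cases $H$ is accessible, and $(A,\beta)$ is a recursive $H$-coalgebra with the same next time operator as $(A,\alpha)$.

We use two facts from [5, Props. 1.59 and 1.62]. Directed colimits commute with finite limits. Moreover, a directed diagram of monomorphisms has monic colimit injections, and every cocone of monomorphisms induces a monomorphism from the colimit.

Form the chain of coalgebras $(B_i,\beta_i)$ with connecting homomorphisms $c_{ij}$ given by
$$(B_0,\beta_0)=(A,\beta),\qquad (B_{i+1},\beta_{i+1})=(HB_i,H\beta_i),\qquad c_{i,i+1}=\beta_i,$$
and colimits at limit ordinals. Note that $c_{i+1,j+1}=Hc_{ij}$. If $\beta$ is monic, then by induction so are all $\beta_i$ and $c_{ij}$. So in both cases $H$ preserves inverse images along these morphisms.

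Define subobjects $s_j$ of $B_j$ by $s_0=s$, $s_{j+1}=Hs_j$ and colimits at limit ordinals. We verify simultaneously that
$$c_{ij}^{-1}(s_j)=s_i\ \ (i\le j)\qquad\text{and}\qquad\beta_j^{-1}(Hs_j)=s_j . \tag{7.1}$$
For $j+1$, the first equation follows from the two equations for $j$, and the second follows by applying $H$.

For a limit ordinal $j$, the morphism $s_j$ is monic and the first equation holds, because directed colimits commute with pullbacks. Put $t=\beta_j^{-1}(Hs_j)$. For $i<j$ we have
$$c_{ij}^{-1}(t)=\beta_i^{-1}\big((Hc_{ij})^{-1}(Hs_j)\big)=\beta_i^{-1}(Hs_i)=s_i .$$
As $t$ is the colimit of these inverse images, $t=s_j$.

Choose a regular cardinal $\kappa$ such that $H$ preserves colimits of $\kappa$-chains. Then $\beta_\kappa$ is invertible, and $c_{0\kappa}$ is a solution of the algebra $\beta_\kappa^{-1}$. By (7.1), $s_\kappa$ is a subalgebra. This subalgebra has a solution $h$, and $s_\kappa h=c_{0\kappa}$ by uniqueness. Hence $s=c_{0\kappa}^{-1}(s_\kappa)=\mathrm{id}_A$. ∎

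**Corollary 7.2.** *For every functor preserving finite intersections on a Grothendieck topos or a Grothendieck abelian category,*
$$\text{well-founded}\iff\text{parametrically recursive}.$$
*On vector spaces this holds for every endofunctor.*

*Proof.* These categories have smooth monomorphisms and enough injectives, so Theorems 6.2 and 7.1 apply. An intersection square of vector spaces consists of split monomorphisms, and choosing complements yields $r$ and $r'$ as in Lemma 2.2. Hence every functor preserves it. ∎

**Example 7.3.** Accessibility cannot be dropped from the second assertion of Theorem 7.1(b). The same example shows that the pre-fixed point assumed in the converse theorem of [1] cannot be dropped.

Let the objects of $\mathcal A$ be directed multigraphs with a Boolean *flag* that must be true if the graph has a loop. Morphisms are graph homomorphisms that do not lower the flag. This category is locally finitely presentable with a strict initial object, so its monomorphisms are universally smooth in the sense of [1].

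The vertices of $FX$ are the sets of vertices of $X$. An edge of $FX$ is a triple $(D,x,N)$, where $N$ is a set of vertices, $x\in N$, and $D$ is a set of edges with target $x$. Its source is the set of sources of the edges in $D$, and its target is $N$. A loop in $FX$ yields a loop in $X$, so we may give $FX$ the flag of $X$.

On morphisms, $F$ takes direct images. A vertex or edge of $FX$ lies in $FS$ iff all its constituents lie in the subgraph $S$. Hence $F$ preserves inverse images.

Every algebra $e\colon FX\to X$ has a loop. To see this, define vertices $x_i=e(M_i)$ for all ordinals $i$, where $M_i=\{x_j:j<i\}$. By induction on $i$ there is an edge $x_j\to x_i$ for every $j<i$. Indeed, choose an edge from each vertex of $M_j$ to $x_j$, collect these into a set $D$, and apply $e$ to $(D,x_j,M_i)$. Since $X$ is small, $x_j=x_i$ for some $j<i$, which gives a loop.

So every algebra has a true flag. The empty graph with a true flag, with its unique coalgebra structure, is therefore recursive. It is not well-founded, since the empty graph with a false flag is a proper inductive subobject.

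## 8 Conclusions

We have characterized the complete and well-powered categories in which the General Recursion Theorem holds for all endofunctors, for both notions of well-foundedness. The deciding property is spherical completeness of hom-sets, together with splitting conditions.

For functors preserving monomorphisms, the smoothness hypothesis of Adámek, Milius and Moss, restricted to chains of subobjects, is exactly what is needed in categories with enough injectives and in cocomplete categories with pushout-stable monomorphisms. Outside these classes we do not have an exact description for such functors. Theorem 6.2 and Examples 6.4 show that it must lie strictly between smoothness and the existence of limit points of Cauchy chains.

## References

1. J. Adámek, S. Milius, L. S. Moss. On well-founded and recursive coalgebras. FoSSaCS 2020, LNCS 12077, 17–36. Full version: arXiv:1910.09401.
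2. J. Adámek, S. Milius, L. S. Moss. Initial algebras without iteration. CALCO 2021, LIPIcs 211. arXiv:2104.09837.
3. J. Adámek, S. Milius, L. S. Moss. *Initial Algebras and Terminal Coalgebras*. Cambridge University Press, 2025.
4. J. Adámek, S. Milius, L. S. Moss, L. Sousa. Well-pointed coalgebras. Log. Methods Comput. Sci. 9(3:2), 2013.
5. J. Adámek, J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.
6. C. Alexandru, H. Urbat, T. Wißmann. Intrinsically correct algorithms and recursive coalgebras. Proc. ACM Program. Lang. 10 (PLDI), 2026. arXiv:2512.10748.
7. M. Barr. On categories with effective unions. In *Categorical Algebra and its Applications*, Lecture Notes in Math. 1348, 1988.
8. V. Capretta, T. Uustalu, V. Vene. Recursive coalgebras from comonads. Inform. and Comput. 204, 437–468, 2006.
9. V. Capretta, T. Uustalu, V. Vene. Corecursive algebras: a study of general structured corecursion. LNCS 5902, 84–100, 2009.
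10. P. Di Gianantonio, M. Miculan. A unifying approach to recursive and co-recursive definitions. TYPES 2002, LNCS 2646.
11. B. Jacobs. The temporal logic of coalgebras via Galois algebras. Math. Structures Comput. Sci. 12, 875–903, 2002.
12. J. Matthews. Recursive function definition over coinductive types. TPHOLs 1999, LNCS 1690.
13. G. Osius. Categorical set theory: a characterization of the category of sets. J. Pure Appl. Algebra 4, 79–119, 1974.
14. M. Prest. *Purity, Spectra and Localisation*. Cambridge University Press, 2009.
15. S. Priess-Crampe, P. Ribenboim. Fixed points, combs and generalized power series. Abh. Math. Sem. Univ. Hamburg 63, 227–244, 1993.
16. P. Taylor. *Practical Foundations of Mathematics*. Cambridge University Press, 1999.
17. P. Taylor. Well founded coalgebras and recursion. Preprint, paultaylor.eu/ordinals.
18. H. Urbat, T. Wißmann. Initial algebras, well-founded coalgebras, and Kőnig's lemma. arXiv:2507.18539.
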